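\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\newtheorem{set}[thm]{Setup}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rme}{\mathrm{e}}
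\newcommand{\rmr}{\mathrm{r}}
\newcommand{\rms}{\mathrm{s}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\sRf}{\underline{\mathrm{Ref}}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\soc}{soc}

\begin{document}
\title{Curve singularities of finite reflexive type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} Primary: 13C14, Secondary: 13H10, 14H20, 16G60}
\thanks{{\em Key words and phrases.} reflexive module, curve singularity, finite representation type, Brauer--Thrall theorems, trace ideal}

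\begin{abstract}
We determine which reduced curve singularities, with any number of branches and in any characteristic, have only finitely many indecomposable reflexive modules. The answer is a numerical condition on the singular points of a sequence of transforms, which extends the canonical resolution of the simple plane curve singularities. Each transform induces an equivalence between quotient categories of reflexive modules, and this yields a formula for the number of indecomposables. We also prove both Brauer--Thrall theorems for reflexive modules over curve singularities.
\end{abstract}

\maketitle

\section{Introduction}

Deciding whether a ring has only finitely many indecomposable modules of a prescribed kind is among the oldest problems of integral representation theory. For torsion-free modules over commutative orders it was solved by Jacobinski \cite{J} and by Drozd and Roiter \cite{DR}. Greuel and Kn\"orrer \cite{GK} found the geometric meaning of the answer: a complex curve singularity has finitely many indecomposable torsion-free modules precisely when it birationally dominates a simple plane curve singularity.

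This paper treats the same problem for reflexive modules. A local ring $R$ is of \emph{finite reflexive type} if it has only finitely many indecomposable reflexive modules up to isomorphism. Over a Gorenstein ring of dimension one, all torsion-free modules are reflexive. Over other rings the reflexive modules can be far fewer, and finite reflexive type puts no bound on the multiplicity, the embedding dimension, or the number of branches.

\begin{ques}[{\cite[Sections 6 and 7]{DMS}, \cite[Section 1]{KK}, \cite{EG}}]\label{question}
Which local rings of dimension one are of finite reflexive type?
\end{ques}

Arf rings have this property, by Isobe and Kumashiro \cite{IK} and by Dao \cite{D}. Kobayashi \cite{K} and Dao, Maitra, and Sridhar \cite{DMS} studied almost Gorenstein rings, where the problem reduces to the classical one for the endomorphism ring of the maximal ideal. Endo and Goto \cite{EG} obtained necessary conditions, among them that the completion be reduced. Kobayashi and Kumashiro \cite{KK} approached the question through ideals. They characterized the analytically irreducible curve singularities with finitely many trace ideals, and showed that these have finitely many reflexive ideals up to isomorphism.

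Our aim is to answer Question \ref{question} for all \emph{curve singularities}, that is, complete reduced Noetherian local rings $(R,\m,k)$ of dimension one with $k$ algebraically closed. We do not assume that $R$ contains a field. The answer carries over to analytically unramified rings with perfect residue field, such as localizations of orders in number fields (Corollary \ref{perfect}).

Let $R$ be singular, with multiplicity $\rme(R)$ and Cohen--Macaulay type $\rmr(R)$. Write $S=\m:\m$ as a product of local rings $S_1,\dots,S_{\rms(R)}$, and correspondingly $\m=\prod\m_i$. With $q$ a minimal reduction of $\m$, the \emph{defect} of $R$ is
\[
\rmd(R)=\max_i\,\ell(\m_i/qS_i).
\]
If $\m$ is indecomposable, for instance if $R$ is a domain, then $\rmd(R)=\rme(R)-\rmr(R)-1$. When $\rmd(R)\le1$, the scheme
\[
\Proj\Sym_S(\m)
\]
turns out to be a reduced curve. We call its completed local rings at the singular points the \emph{transforms} of $R$. The \emph{descendants} of $R$ are defined recursively: $R$ is a descendant, and so is each transform of a descendant of defect at most one. They are counted once for each time they occur. Finally, $\mu(R)=2\ell(\ol R/R)-b+1$ denotes the Milnor number, where $b$ is the number of branches.

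\begin{thm}[Theorem \ref{main}]\label{intro1}
For a singular curve singularity $R$, the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $R$ is of finite reflexive type.
\item The indecomposable reflexive $R$-modules have bounded multiplicity.
\item For each $n$, there are only finitely many reflexive $R$-modules of multiplicity $n$.
\item Every descendant of $R$ has defect at most one.
\end{enumerate}
If they hold, then the number of non-free indecomposable reflexive modules is
\[
\sum_{T}\bigl(\rms(T)+\rme(T)-\rmr(T)-1\bigr)\ \le\ 2\mu(R),
\]
where $T$ runs through the descendants. If they fail, then for infinitely many $n$ there are infinitely many indecomposable reflexive modules of multiplicity $n$.
\end{thm}

There are at most $\mu(R)$ descendants, so (4) is a finite test. For a plane curve the transform is the strict transform at a double point and the reduced total transform at a triple point. Thus (4) extends the familiar description of simple singularities by blow-ups \cite[II.8]{BPV}. A transform may acquire a new branch, so reducible curves enter even when $R$ is a domain.

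One half of Theorem \ref{intro1} rests on the following result, which assumes no finiteness. Here $\Rf(R)$ is the category of reflexive modules, $[X]$ is the ideal of maps factoring through a sum of copies of $X$, and $\sRf(R)=\Rf(R)/[R]$.

\begin{thm}[Theorem \ref{transform}]\label{intro2}
If $\rmd(R)\le1$ and $T_1,\dots,T_l$ are the transforms of $R$, then there is an equivalence
\[
\Rf(R)/[R\oplus\m\oplus\m^*]\ \simeq\ \sRf(T_1)\times\dots\times\sRf(T_l).
\]
\end{thm}

The other half is that defect at least two always produces infinitely many reflexive modules of bounded rank (Theorem \ref{wide}). Rank one does not suffice here, as $k[[t^5,t^6,t^7]]$ shows.

As an application, finite reflexive type forces all regular trace ideals to be integrally closed, and hence finite in number (Corollary \ref{trace}). The converse fails for $k[[t^5,t^7,t^{16},t^{18}]]$. We also find a domain whose reflexive modules form a tame, infinite classification problem (Example \ref{ex2}). We do not classify the tame cases; Theorem \ref{intro2} reduces that problem to rings of defect at least two.

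The proof of Theorem \ref{intro2} adapts to curves the method of full sheaves on rational surface singularities \cite{AV,E,W}, with the universal extensions used in \cite{V}. A related reduction for surfaces appears in \cite{IW}. The proof of Theorem \ref{wide} uses subspace problems in the spirit of Artinian pairs \cite{DR,LW}, and the passage from one multiplicity to infinitely many follows Smal\o\ \cite{S}.

The paper is arranged as follows. Section \ref{sec2} introduces reflexivity with respect to a fractional ideal. Section \ref{sec3} proves Theorem \ref{intro2}, and Section \ref{sec4} constructs the infinite families. Section \ref{sec5} deduces Theorem \ref{intro1} and its corollaries. Section \ref{sec6} gives examples.

\begin{conv}
Modules are finitely generated and are counted up to isomorphism. Unless stated otherwise, $(R,\m,k)$ is a curve singularity with total ring of fractions $Q$ and normalization $\ol R$. A \emph{fractional ideal} is a finitely generated submodule of $Q$ containing a unit of $Q$, and colons are taken in $Q$. A torsion-free module $M$ is regarded as a submodule of $QM=Q\otimes_RM$, and $\rk M$ is the largest of its ranks at the minimal primes. Recall that $M$ is generated by $\rme(M)$ elements and that $\rk M\le\rme(M)\le\rme(R)\rk M$. A \emph{family} is an infinite set of pairwise non-isomorphic torsion-free modules of bounded rank. We use the Krull--Schmidt theorem freely.
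\end{conv}

\section{Preliminaries}\label{sec2}

Let $L$ be a fractional ideal. For a torsion-free module $M$ put $M^\dagger=\Hom_R(M,L)$, regarded as a set of $Q$-linear forms on $QM$. We say that $M$ is \emph{$L$-reflexive} if $M=M^{\dagger\dagger}$, and write $\Rf(L)$ for the category of such modules. It depends only on the isomorphism class of $L$.

\begin{lem}\label{basic}
\begin{enumerate}[\rm(1)]
\item $M$ is $L$-reflexive if and only if $M=\{x\in QM\mid y(x)\in L\text{ for all }y\in Y\}$ for some set $Y$ of linear forms. In that case, any generators $y_1,\dots,y_d$ of $M^\dagger$ embed $M$ in $L^{\oplus d}$ so that $M=QM\cap L^{\oplus d}$.
\item Every torsion-free $\ol R$-module is $L$-reflexive.
\item Every $L$-reflexive module is a module over $L:L$. If $L:L=\prod S_i$ with $S_i$ local and $L=\prod L_i$, then $\Rf(L)=\prod\Rf(L_i)$.
\item If $L$ is reflexive, then $\Rf(L)\subseteq\Rf(R)$.
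\item If $R$ is singular, then $\Rf(\m)$ consists of the reflexive modules without free summands.
\end{enumerate}
\end{lem}

\begin{proof}
We have $M^{\dagger\dagger}=\{x\in QM\mid y(x)\in L\text{ for all }y\in M^\dagger\}$, which gives (1) and (3). For (2), note that $M$ is projective over $\ol R$, and take $Y=\Hom_{\ol R}(M,L:\ol R)$. For (4), replace $Y$ by $(R:L)Y$.

(5): If $M$ is reflexive without free summands, then so is $M^*$. Hence all linear forms $M\to R$ and $M^*\to R$ have image in $\m$, and $M^{\dagger\dagger}=M^{**}=M$. Conversely, let $M\in\Rf(\m)$. Then $M$ and $M^\dagger$ are modules over $\m:\m=R:\m\ne R$, so they have no free summands, and again $M^{**}=M^{\dagger\dagger}$.
\end{proof}

We call the $L_i$ in (3) the \emph{factors} of $L$. Each $L_i$ is a fractional ideal of the curve singularity $S_i$. Since $k$ is infinite, there is $q\in L$ with $q\ol R=L\ol R$. With $S=L:L$, set
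\[
\eps(L)=\ell(L/qS)=\ell(\ol R/S)-\ell(L\ol R/L).
\]
This number depends only on the isomorphism class of $L$, and is additive over the factors. Replacing $L$ by $q^{-1}L$, we can always arrange that $S\subseteq L\subseteq\ol R$. If $R$ is singular and $L=\m$, then $\ell(S/qS)=\rme(R)$ and $\ell(S/\m)=\rmr(R)+1$, so that
\begin{equation}\label{epsm}
\eps(\m)=\rme(R)-\rmr(R)-1,\qquad \rmd(R)=\max_i\eps(\m_i).
\end{equation}

The case $\eps(L)=1$ will occur repeatedly.

\begin{set}\label{setup1}
Let $(S,\fb,k)$ be a curve singularity, and let $L$ be a fractional ideal with $L:L=S\subseteq L\subseteq\ol S$ and $\ell(L/S)=1$. Write $L=S+Sz$ and put $B=S[z]$.
\end{set}

\begin{lem}\label{one}
In Setup \ref{setup1}, $\fb$ is an ideal of $B$, and $B/\fb=k[Z]/(p)$ for a monic polynomial $p$ of degree $m\ge3$, where $Z$ corresponds to $z$.
\end{lem}

\begin{proof}
The module $\fb z$ lies in $S$ and in the Jacobson radical of $\ol S$, hence in $\fb$. So $\fb$ is an ideal of $B$, and $z$ generates the $k$-algebra $B/\fb$. If $m\le2$, then $L=B$, which contradicts $L:L=S\neq L$.
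\end{proof}

\section{Reflexive modules and transforms}\label{sec3}

Until Theorem \ref{transform} we work in Setup \ref{setup1}. Put $C=\Proj\Sym_S(L)$. The generators $1,z$ of $L$ embed $C$ in $\mathbb P^1_S$, with homogeneous coordinates $X_0,X_1$. We write $\cO=\cO_C$ and $Z=X_1/X_0$. Since $S$ is complete, $B$ is a product of local rings $B_a$ indexed by the roots $a$ of $p$.

\begin{lem}\label{curve}
\begin{enumerate}[\rm(1)]
\item $C$ is the reduced curve obtained by gluing $\Spec B$ and $E=\mathbb P^1_k$ along $\Spec k[Z]/(p)$. Its singular points are the roots $a$ of $p$, with completed local rings
\[
T_a=B_a\times_{B_a/\fb B_a}k[[Z-a]].
\]
\item $H^0(\cO)=S$, $H^0(\cO(1))=L$, and $H^1(\cO(n))=0$ for $n\ge-1$. Moreover, $H^0(\cO(2))$ is a torsion-free $S$-module.
\item A coherent sheaf $\cF$ on $C$ is globally generated if and only if $H^1(\cF(-1))=0$. In that case $H^1(\cF)=0$.
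\item If $\cF$ is globally generated and $\cG$ is a coherent subsheaf of $\cO(1)^{\oplus d}$, then
\[
\Hom(\cF,\cG)=\Hom_S(H^0(\cF),H^0(\cG)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1): For $b\in S$ we have $bz\in S$ exactly when $b\in\fb$. Hence $C$ is defined by the equations
\begin{equation}\label{eqC}
bX_1=(bz)X_0\qquad(b\in\fb),
\end{equation}
and its closed fiber is $E$. On the chart $X_0\ne0$, the ideal of $E$ is the image of $\fb$, and it maps isomorphically to $\fb\subseteq B$ under $Z\mapsto z$. So this chart has coordinate ring $B\times_{B/\fb}k[Z]$. Its complement is the point at infinity of $E$, where $\fb\cO$ vanishes by \eqref{eqC} and Nakayama's lemma. This proves (1).

(2): The sheaf $\fb\cO$ lives on the affine closed subscheme $\Spec B$, on which $X_0$ trivializes $\cO(1)$. Therefore $H^1(\cO(n))=H^1(\cO_E(n))$, and the sequence
\[
0\to\fb\to H^0(\cO(n))\to H^0(\cO_E(n))\to0
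\]
is exact. This gives the first three assertions. A section of $\cO(2)$ that vanishes on $\Spec B$ restricts on $E$ to a polynomial of degree at most two divisible by $p$. As $m\ge3$, it is zero. Thus $H^0(\cO(2))$ embeds in $B$.

(3): The functor $H^1$ is right exact, since $C$ is covered by two affine open sets. So a globally generated $\cF$ has $H^1(\cF(-1))=H^1(\cF)=0$ by (2). Conversely, suppose that $H^1(\cF(-1))=0$. Tensor the resolution $0\to\cO(-1,-1)\to\cO\to\cO_\Delta\to0$ of the diagonal of $\mathbb P^1_S\times_S\mathbb P^1_S$ with the pullback of $\cF$ from one factor, and push forward to the other. We obtain on $\mathbb P^1_S$ the exact sequence
\begin{equation}\label{beil}
H^0(\cF(-1))\otimes_S\cO_{\mathbb P^1_S}(-1)\to H^0(\cF)\otimes_S\cO_{\mathbb P^1_S}\to\cF\to0.
\end{equation}
In particular, $\cF$ is globally generated.

(4): By \eqref{beil}, an $S$-linear map $\varphi\colon H^0(\cF)\to H^0(\cG)$ comes from a unique morphism of sheaves provided that
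\[
X_1\varphi(X_0u)-X_0\varphi(X_1u)=0\quad\text{for all }u\in H^0(\cF(-1)).
\]
By \eqref{eqC}, the left side is annihilated by $\fb$. It lies in $H^0(\cO(2))^{\oplus d}$, so it is zero by (2).
\end{proof}

For a coherent sheaf $\cM$ put $\cM^*=\cHom(\cM,\cO)$ and $\cM^\dagger=\cM^*(1)$. Let $\cC$ be the category of reflexive sheaves $\cM$ on $C$ such that both $\cM$ and $\cM^\dagger$ are globally generated. It contains $\cO$ and $\cO(1)$.

\begin{prop}\label{global}
The functor $H^0\colon\cC\to\Rf(L)$ is an equivalence.
\end{prop}

\begin{proof}
Each $\cM\in\cC$ embeds in some $\cO(1)^{\oplus d}$. Hence $H^0$ is fully faithful on $\cC$ by Lemma \ref{curve}(4). The same lemma gives $H^0(\cF^\dagger)=H^0(\cF)^\dagger$ for every globally generated $\cF$. Applying this to $\cM$ and to $\cM^\dagger$, we see that $H^0(\cM)$ is $L$-reflexive.

Conversely, let $M\in\Rf(L)$ and embed it in $L^{\oplus d}$ by generators of $M^\dagger$. Let $\cM\subseteq\cO(1)^{\oplus d}$ be the subsheaf generated by $M$. Restricting to $C\setminus E=\Spec Q$, we find $H^0(\cM)\subseteq QM\cap L^{\oplus d}=M$. So $H^0(\cM)=M$.

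Observe that a morphism $\cF\to\cG$ with $\cF$ globally generated is surjective if it is surjective on global sections and at all generic points. Indeed, its cokernel has finite length, and has no nonzero sections because $H^1$ of the image vanishes. This applies first to $\cO^{\oplus d}\to\cM^\dagger$, so $\cM^\dagger$ is globally generated. It then applies to the inclusion $\cM\to\cM^{\dagger\dagger}$, because $H^0(\cM^{\dagger\dagger})=M^{\dagger\dagger}=M$. Therefore $\cM\in\cC$.
\end{proof}

\begin{prop}\label{local}
Completion at the singular points of $C$ induces an equivalence
\[
\cC/[\cO\oplus\cO(1)]\ \simeq\ \prod_a\sRf(T_a).
\]
Each $N\in\Rf(T_a)$ corresponds to a sheaf of rank at most $(2m+1)\rk N$ at all generic points.
\end{prop}

\begin{proof}
Let $\cM,\cN\in\cC$, and let $\cP$ be the image of $\cM^*\otimes\cN\to\cHom(\cM,\cN)$. The quotient $\cHom(\cM,\cN)/\cP$ is supported at the singular points, and its stalk at $a$ is the stable Hom module of the completions of $\cM$ and $\cN$. Since $\cP(1)$ is a quotient of $\cM^\dagger\otimes\cN$, we have $H^1(\cP)=0$. Thus the functor from $\cC$ is full, and the morphisms that it kills are the elements of $H^0(\cP)$.

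Choose a surjection $\cE\to\cN$, where $\cE$ is a sum of copies of $\cO$ and $\cO(1)$, such that $H^0(\cE(-1))\to H^0(\cN(-1))$ is surjective. Its kernel $\cK$ has $H^1(\cK(-1))=0$, so $\cK$ is globally generated. Hence $H^1(\cM^*\otimes\cK)=0$. The kernel of the surjection $\cM^*\otimes\cE\to\cP$ contains the image of $\cM^*\otimes\cK$ with a quotient of finite length, so its $H^1$ vanishes too. Therefore $\Hom(\cM,\cE)\to H^0(\cP)$ is surjective. This proves that the induced functor is faithful.

It remains to realize a reflexive $T_a$-module $N$. Let $N_B$ and $N_E\cong k[[Z-a]]^{\oplus\rho}$ be the images of $N$ in the two components of its generic fiber belonging to $B_a$ and to $E$. The module $W=(N_B\oplus N_E)/N$ is a quotient of $N_E/pN_E$, so its length is at most $m\rho$. Let $C'\subseteq C$ be the reduced union of $E$ and the $\Spec B_{a'}$ with $a'\ne a$. Regarding $N_B$ and $W$ as sheaves on $C$, set
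\[
\cN=\ker\bigl(N_B\oplus\cO_{C'}^{\oplus\rho}\to W\bigr).
\]
This sheaf has completion $N$ at $a$ and is locally free elsewhere, so it is reflexive. The module $H^1(\cN(-1))$ is a quotient of $W$. The map $\cN\to\cO_E^{\oplus\rho}$ is an isomorphism off $\Spec B$, and so is its dual $\cO_E(-m)^{\oplus\rho}\to\cN^*$. Hence $H^1(\cN^*)$ is a quotient of $H^1(\cO_E(-m))^{\oplus\rho}$. In particular, both $H^1(\cN(-1))$ and $H^1(\cN^*)$ are generated by $c=m\rho$ elements.

Generators of $\Ext^1(\cO(1),\cN)=H^1(\cN(-1))$ define an extension
\[
0\to\cN\to\cN_1\to\cO(1)^{\oplus c}\to0\quad\text{with}\quad H^1(\cN_1(-1))=0.
\]
It splits locally, and its dual shows that $H^1(\cN_1^\dagger(-1))=H^1(\cN^*)$. In the same way we obtain
\[
0\to\cN_1^\dagger\to\cN_2\to\cO(1)^{\oplus c}\to0\quad\text{with}\quad H^1(\cN_2(-1))=0.
\]
Put $\cM=\cN_2^\dagger$. It is an extension of $\cN_1$ by $\cO^{\oplus c}$, so $H^1(\cM(-1))=0$. Thus $\cM\in\cC$ by Lemma \ref{curve}(3). Locally $\cM$ is isomorphic to $\cN\oplus\cO^{\oplus2c}$, which completes the proof.
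\end{proof}

Let $\nu(R)\le\infty$ denote the number of non-free indecomposable reflexive $R$-modules.

\begin{thm}\label{transform}
Let $R$ be singular with $\rmd(R)\le1$, and let $T$ run through its transforms. Then
\[
\Rf(R)/[R\oplus\m\oplus\m^*]\simeq\prod_T\sRf(T)
\quad\text{and}\quad
\nu(R)=\rms(R)+\eps(\m)+\sum_T\nu(T).
\]
If some $\Rf(T)$ contains a family, then so does $\Rf(R)$.
\end{thm}

\begin{proof}
We have $\m^*=\m:\m=\prod S_i$, and a map from an object of $\Rf(\m)$ to $R$ factors through $\m$. By Lemma \ref{basic}, the category on the left is therefore $\prod_i\Rf(\m_i)/[S_i\oplus\m_i]$. If $\eps(\m_i)=0$, then $\m_i\cong S_i$ and $\Proj\Sym_{S_i}(\m_i)=\Spec S_i$. In this case the $i$-th factor is $\sRf(S_i)$, which is zero when $S_i$ is regular. If $\eps(\m_i)=1$, we apply Propositions \ref{global} and \ref{local}. In either case the quotient removes exactly $1+\eps(\m_i)$ indecomposable modules, namely $S_i$ and $\m_i$. This gives the formula. The last assertion follows from the bound in Proposition \ref{local}.
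\end{proof}

\section{Families of reflexive modules}\label{sec4}

This section is devoted to the following theorem.

\begin{thm}\label{wide}
Let $L$ be a fractional ideal such that $L:L$ is local and $\eps(L)\ge2$. Then $\Rf(L)$ contains a family.
\end{thm}

The proof enlarges $L$ by one element at a time.

\begin{set}\label{setup2}
Let $(S,\n,k)$ be a curve singularity with normalization $V$, and let $L$ be a fractional ideal with $L:L=S\subseteq L\subsetneq V$. Put $\fc=L:V$, and choose an ideal $\fc'\supseteq\fc$ of $V$ with $\fc'/\fc\cong k$. Set
\[
L'=L+\fc',\qquad S'=L':L',\qquad \fa=L:S'.
\]
\end{set}

Since $\fc'\not\subseteq L$, we have $L'/L\cong k$. Also $S+\fc'\subseteq S'\subseteq L'$, so $S'\ne S$. The module $L:L'$ is a proper ideal of $S$ containing $\n$. Hence $\n=L:L'$ is an ideal of $S'$, and
\[
A=S'/\n
\]
is a $k$-algebra whose local factors correspond to those of $S'$. Multiplication induces a perfect pairing
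\begin{equation}\label{pair}
A\times L'/\fa\to L'/L\cong k.
\end{equation}
Computing $\ell(L'/S)$ in two ways, we get
\begin{equation}\label{count}
\eps(L)=\eps(L')+\dim_kA-2.
\end{equation}

\begin{lem}\label{lift}
If $\Rf(L')$ contains a family, then so does $\Rf(L)$.
\end{lem}

\begin{proof}
Let $N$ belong to a family in $\Rf(L')$. Embed it so that $N=QN\cap L'^{\oplus d}$, where $d$ is independent of $N$. For generators $x_i$ of $N$, choose $x_i'\in L^{\oplus d}$ congruent to $x_i$ modulo $\fc'^{\oplus d}$, and put
\[
P=\sum_iVx_i'+\fc^{\oplus d},\qquad M=P\cap L^{\oplus d}.
\]
Then $VM=P$, and $M$ is $L$-reflexive of rank $d$ by Lemma \ref{basic}(1) and (2). We show that the isomorphism classes of $M$ and $VN$ determine that of $N$. This suffices, since there are only finitely many possibilities for $VN$.

The images of $P$ and $VN$ in $(V/\fc')^{\oplus d}$ coincide; call this module $U$. The images of $M$ and $N$ also coincide, because an element of $VN$ congruent to an element of $M$ lies in $QN\cap L'^{\oplus d}=N$. Call this image $X$. Every $y\in\Hom(M,L)$ maps $\fc^{\oplus d}$ into $\fc$, so it is a $V$-linear combination of the coordinate forms. Consequently the kernel of $P\to U$ is
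\[
\{x\in VM\mid y(x)\in\fc'\text{ for all }y\in\Hom(M,L)\},
\]
and the pair $X\subseteq U$ depends only on the isomorphism class of $M$. Now $N$ is the preimage of $X$ under the surjection $VN\to U$. By the uniqueness of projective covers, two surjections from the projective $V$-module $VN$ onto $U$ differ by an automorphism of $VN$. The assertion follows.
\end{proof}

For $N\in\Rf(L')$, let $\ol N$ be the quotient of $N$ by the submodule of those $x$ with $y(x)\in L$ for all $y\in\Hom(N,L')$. It is an $A$-module. If $y_1,\dots,y_d$ generate $\Hom(N,L')$ over $S'$, then $\ol N$ is the image of $N$ in $(L'/\fa)^{\oplus d}$. For $N=S'$ we have $\ol N=A$. We call a $k$-subspace $X\subseteq\ol N$ \emph{admissible} if it generates the $A$-module $\ol N$ and contains no nonzero $A$-submodule. Both conditions are open on Grassmannians.

\begin{lem}\label{orbits}
If $\Aut(N)$ has infinitely many orbits on the admissible subspaces of $\ol N$, then $\Rf(L)$ contains a family.
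\end{lem}

\begin{proof}
Put $N'=\Hom(N,L')$. Evaluation modulo $L$ gives a perfect pairing $\ol N\times\ol{N'}\to k$, compatible with the action of $A$. Let $X$ be admissible, and let $M_X\subseteq N$ and $Y\subseteq N'$ be the preimages of $X$ and $X^\perp$. Admissibility says that $S'M_X=N$ and $S'Y=N'$.

Suppose that $x\in QN$ satisfies $y(x)\in L$ for all $y\in Y$. Then $y(x)\in L'$ for all $y\in N'$, so $x\in N$, and the image of $x$ lies in $X^{\perp\perp}=X$. Thus $M_X$ is $L$-reflexive by Lemma \ref{basic}(1). Since $S'M_X=N$, an isomorphism $M_{X_1}\cong M_{X_2}$ extends to an automorphism of $N$ carrying $X_1$ to $X_2$.
\end{proof}

The image of $\End(N)$ in $\End_k(\ol N)$ is a $k$-algebra. If it has dimension $g$, then each orbit of $\Aut(N)$ in a Grassmannian lies in a subvariety of dimension at most $g-1$. We therefore want modules with few endomorphisms, and companion matrices provide them.

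\begin{lem}\label{companion}
In Setup \ref{setup1}, there is a monic polynomial $F\in S[Z]$ of degree $m$ with $F(z)=0$. Let $\Gamma$ be its companion matrix, and let $N\subseteq L^{\oplus m}$ be the $S$-span of the rows of $G=zI-\Gamma$.
\begin{enumerate}[\rm(1)]
\item $N$ is $L$-reflexive, and the coordinate forms generate $N^\dagger$.
\item $BN\cong B^{\oplus(m-1)}$. Inside $\End_B(BN)$ we have $\End(N)=\sum_{i=0}^{m-1}S\gamma^i+\Mat_{m-1}(\fb)$, where $\gamma$ is right multiplication by $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
To obtain $F$, lift $p$ to a monic polynomial and correct its constant term by an element of $\fb$. Identify $Q^{\oplus m}$ with $Q[Z]/(F)$, so that $\Gamma$ acts as $Z$ and $N=(z-Z)\cdot S[Z]/(F)$. Then $BN$ is the kernel of the evaluation map $B[Z]/(F)\to B$ at $z$, which is free of rank $m-1$.

(1): Let $v\in QN\cap L^{\oplus m}$, and write $v=v_0+zv_1$ with $v_0,v_1\in S[Z]/(F)$. After subtracting $(z-Z)v_1$, we may assume that $v$ is a polynomial over $S$ of degree less than $m$. As $v(z)=0$, its coefficients lie in $\fb$. Since $\fb$ is an ideal of $B$, the quotient of $v$ by $z-Z$ also has coefficients in $\fb$. Thus $N=QN\cap L^{\oplus m}$, and $N$ is $L$-reflexive.

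A companion matrix is conjugate to its transpose under $\GL_m(S)$, so the same equality holds for the span of the columns of $G$. The values of any $y\in N^\dagger$ on the rows of $G$ form a vector of $L^{\oplus m}$ in the $Q$-span of the columns. This vector therefore lies in their $S$-span, as required.

(2): Let $\varphi\in\End(N)$, and let $\Phi\in\Mat_m(S)$ express its action on the rows of $G$. By (1) we have $\Phi G=G\Psi$ for some $\Psi\in\Mat_m(S)$. Comparing coefficients in $L/\fb=k\oplus kz$, we find that $\Phi$ commutes with $\Gamma$ modulo $\fb$. Hence $\Phi$ is a polynomial in $\Gamma$ modulo $\fb$, and $\varphi\in S[\gamma]+\Hom(N,\fb N)$. Finally, $\Hom(N,\fb N)=\Hom_B(BN,\fb BN)=\Mat_{m-1}(\fb)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wide}]
We may place ourselves in Setup \ref{setup2}, and we use induction on $\ell(V/L)$. If a factor of $L'$ has $\eps\ge2$, then the induction hypothesis and Lemma \ref{lift} finish the proof. So assume that every factor of $L'$ has $\eps\le1$.

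Put $n=\dim_kA\ge2$. Suppose that $n=2$. By \eqref{count}, $L'$ has exactly two factors, both with $\eps=1$, and $\n$ is the Jacobson radical of $S'$. Neither factor of $S'$ is normal, so the ideal $\fc'$ of $V$ lies in this radical. This contradicts $\fc'\not\subseteq L$. Hence $n\ge3$.

\medskip
\noindent\emph{Case 1: $A$ is local and its maximal ideal has square zero.}
Let $\fb$ be the maximal ideal of $S'$. By \eqref{pair}, the $S'$-module $L'/\fa$ needs $n-1$ generators. As $\eps(L')\le1$, it follows that $n=3$, that $\eps(L')=1$, and that $\fa\subseteq\fb L'=\fb$. Since $\fc'\subseteq\fb$, we have $L+\fb=L'$. Comparing lengths gives
\[
L\cap\fb=\fa,\qquad \ell(\fb/\fa)=1,\qquad\ell(\fb/\n)=2.
\]
Choose $z\in L$ with $L'=S'+S'z$, and put $H_\alpha=S(z-\alpha)+\fa$ for $\alpha\in S$. The pairing \eqref{pair} identifies $\fb/\n$ with the dual of $L'/\fb\cong L/\fa$. Hence $H_\alpha=\{x\in L\mid wx\in L\}$ for some $w\in\fb$, and $H_\alpha$ is $L$-reflexive.

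The element $z-\alpha$ is a unit of $V$ for all but finitely many residue classes of $\alpha$. For such $\alpha$ we have $(z-\alpha)\fb=\fb$, and so $S'H_\alpha=(z-\alpha)S'$. Take two such elements $\alpha,\beta$ with distinct residues, and suppose that $gH_\alpha=H_\beta$ for a unit $g$ of $Q$. Then $g$ is the product of $u=(z-\beta)/(z-\alpha)$ and a unit of $S'$. Thus $g\fb=\fb$. Since $H_\alpha\cap\fb=H_\beta\cap\fb=\fa$, we get $u\fa=\fa$. So the ring $\fa:\fa$ contains $(z-\alpha)^{-1}$, and hence $z$, because $V$ is integral over it. But then $\fa L'\subseteq L$, that is, $\fa\subseteq\n$, contrary to the lengths above. Therefore the $H_\alpha$ contain a family.

\medskip
\noindent\emph{Case 2: $n\ge4$, and $A$ is not as in Case 1.}
Take $N=S'$, so that $\ol N=A$. For each local factor $A_i$ of $A$, the subspace $k+\soc A_i$ is proper. If $w$ lies in none of these subspaces, then $k+kw$ is admissible. Hence the admissible planes form a variety of dimension $2(n-2)$. The orbits have dimension at most $n-1<2(n-2)$, and Lemma \ref{orbits} applies.

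\medskip
\noindent\emph{Case 3: $n=3$, and $A$ is not as in Case 1.}
Now $A$ is generated by one element $w$. In particular it is Gorenstein, and $L'/\fa\cong A$. Since $L$ has colength one in $L'$ and is not an $S'$-module, a general $f\in L$ generates $L'/\fa$ and is a unit of $V$. Replacing $L$ by $f^{-1}L$, we may assume that the projection $S'\to A$ extends to an $S'$-linear map $\pi\colon L'\to A$ with kernel $\fa$.

By \eqref{count}, some factor $L_1$ of $L'$ has $\eps(L_1)=1$. Let $(S_1,\fb)$ and $A_1=S_1/\n_1$ be the corresponding factors of $S'$ and $A$, and write $S'=S_1\times S_2$, where $S_2$ may be zero. We can write $L_1=S_1+S_1z$ with $\pi(z)=0$. Then $z\fb\subseteq\fb\cap\ker\pi=\n_1$. In particular, $\n_1$ is an ideal of $B=S_1[z]$.

Apply Lemma \ref{companion} to $L_1$, and call the resulting module $N_1$. Put
\[
h=m-1\ge2,\qquad N=N_1\oplus S_2^{\oplus h}.
\]
By Lemma \ref{companion}(1), $\ol{N_1}$ is the span of the rows of $\Gamma$ over $A_1$, which is isomorphic to $A_1^{\oplus h}\oplus F(0)A_1$. Since $F(0)\in zB$, we have $\fb F(0)\subseteq\n_1$. Consequently $\ol N$ is either $A^{\oplus h}\oplus k$ or $A^{\oplus h}$, where $k$ stands for the residue field of $A_1$.

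Suppose first that $\ol N=A^{\oplus h}\oplus k$, which has dimension $3h+1$. Each local component of this module has at most $h+1$ generators and a socle of dimension at most $h+1$. As $2(h+1)\le3h+1$, a general subspace of dimension $h+1$ is admissible. These subspaces form a variety of dimension $2h(h+1)$. On the other hand, $\Mat_h(\n_1)$ maps $N_1$ into $\n_1N_1$, so it acts as zero on $\ol N$. By Lemma \ref{companion}(2), the image of $\End(N)$ has dimension at most
\[
(h+1)+h^2(\dim A_1-1)+h^2(3-\dim A_1)=2h^2+h+1.
\]
The orbits thus have dimension at most $2h^2+h<2h(h+1)$, and Lemma \ref{orbits} applies.

Suppose finally that $\ol N=A^{\oplus h}$. Let $X_0\subseteq A^{\oplus2}$ be the $k$-span of $(1,0)$, $(w,1)$, and $(0,w)$. It generates $A^{\oplus2}$. It contains no nonzero submodule, because $k+kw$ contains no nonzero ideal. The $A$-linear relations among the three vectors are the multiples of $(w^2,-w,1)$. An endomorphism of $A^{\oplus2}$ preserving $X_0$ is therefore given by a $3\times3$ matrix over $k$ that multiplies this relation by some $a\in A$. Since $w^2,-w,1$ is a basis of $A$, the element $a$ determines the matrix. So these endomorphisms form a commutative algebra, whose image in $\Mat_2(k)$ under $-\otimes_Ak$ has dimension at most two.

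Consider now $N^{\oplus2}$ and the admissible subspaces $g(X_0^{\oplus h})\subseteq A^{\oplus2h}$, where $g\in\GL_{2h}(k)$. By Lemma \ref{companion}(2), $\End(N)$ acts on $\ol N\otimes_Ak=k^{\oplus h}$ through polynomials in one matrix. Hence the image $\Lambda_1\subseteq\Mat_{2h}(k)$ of $\End(N^{\oplus2})$ has dimension at most $4h$. The image $\Lambda_2\subseteq\Mat_{2h}(k)$ of the algebra of endomorphisms of $A^{\oplus 2h}$ preserving $X_0^{\oplus h}$ has dimension at most $2h^2$. If $g$ and $g'$ give subspaces in the same orbit, then $g'\in\Lambda_1^\times g\Lambda_2^\times$. Both groups contain the scalars, so such a double coset has dimension at most $4h+2h^2-1<4h^2$. There are therefore infinitely many orbits, and Lemma \ref{orbits} completes the proof.
\end{proof}

\section{The criterion for finite reflexive type}\label{sec5}

We first check that the process of taking transforms stops. Note that $\mu(R)\ge\ell(\ol R/R)$, so $\mu(R)\ge0$, with equality only when $R$ is regular.

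\begin{lem}\label{milnor}
Let $R$ be singular with $\rmd(R)\le1$, and let $T$ run through its transforms. Then
\[
\rms(R)+\eps(\m)\le\rmr(R)+1\quad\text{and}\quad\sum_T\mu(T)\le\mu(R)-\rmr(R).
\]
\end{lem}

\begin{proof}
Suppose that $\eps(\m_i)=1$, and let $\fb$ be the maximal ideal of $S_i$. By Lemma \ref{one} we have $\fb:\fb\ne S_i=\m_i:\m_i$, so $\m_i\ne\fb$. Hence $\ell(S_i/\m_i)\ge1+\eps(\m_i)$ for every $i$. Summing over $i$ gives the first inequality.

If $\eps(\m_i)=1$, the rings $T_a$ of Lemma \ref{curve} satisfy $\sum_a\ell(\ol{T_a}/T_a)=\ell(\ol{S_i}/\fb)$. They share out the branches of $S_i$, and each has one further branch. Thus $\sum_a\mu(T_a)=\mu(S_i)+1$. Since $\ell((\m:\m)/R)=\rmr(R)$, we obtain
\[
\sum_T\mu(T)=\sum_i\mu(S_i)+\eps(\m)=\mu(R)-2\rmr(R)-1+\rms(R)+\eps(\m).
\]
The second inequality now follows from the first.
\end{proof}

In particular, $R$ has at most $\mu(R)$ descendants. The next proposition is Smal\o's argument \cite{S}, carried out for reflexive modules.

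\begin{prop}\label{smalo}
Put $c=\rme(R)+1$. If there are infinitely many indecomposable reflexive modules of multiplicity at most $n$, then there are infinitely many whose multiplicity lies in the interval $(n,cn]$.
\end{prop}

\begin{proof}
We use Auslander's theorem on almost split sequences \cite[Chapter 13]{LW}, \cite[Chapter 3]{Y}. It says that each non-free indecomposable torsion-free module $N$ is the end of an almost split sequence of torsion-free modules, whose first term is the canonical dual of the first syzygy of the transpose of $N$. The middle term has multiplicity at most $c\,\rme(N)$. For $N=R$, the map $\m\to R$ is right almost split. By canonical duality, every indecomposable torsion-free $M$ has a left almost split map $M\to D$ with $\rme(D)\le c\,\rme(M)$.

If $M$ is reflexive, then $M\to D^{**}$ is left almost split in $\Rf(R)$. Draw an arrow between two indecomposables of $\Rf(R)$ when there is a map between them that is irreducible in $\Rf(R)$. The arrows from $M$ end at the summands of the target of a minimal left almost split map. So they are finite in number, and their ends have multiplicity at most $c\,\rme(M)$. By the duality $(-)^*$, only finitely many arrows end at $M$.

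Let $x\in\m$ be a non-zerodivisor and put $\fd=x(R:\ol R)$. The functor
\[
M\mapsto(M/\fd M\subseteq\ol RM/\fd M)
\]
takes values in modules over an Artinian triangular matrix ring. It is full because $\ol RM$ is projective over $\ol R$, and it reflects isomorphisms by Nakayama's lemma. Hence it preserves indecomposability. By the Harada--Sai lemma, there is an integer $l$ such that any composite $M_0\to\dots\to M_l$ of non-isomorphisms between indecomposables of multiplicity at most $n$ has image in $\fd M_l\subseteq xM_l$.Suppose that only finitely many indecomposables have multiplicity in $(n,cn]$. Then there is an indecomposable reflexive $M$ with $\rme(M)\le n$ from which no path of length at most $l$ reaches one of them or $R$. Such paths stay among modules of multiplicity at most $n$. Factoring a map $M\to R$ through minimal left almost split maps $l$ times, we see that its image lies in $xR$. Thus $M^*=xM^*$, which is absurd.
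\end{proof}

\begin{thm}\label{main}
Let $R$ be a singular curve singularity.
\begin{enumerate}[\rm(1)]
\item If every descendant $T$ of $R$ has defect at most one, then
\[
\nu(R)=\sum_T\bigl(\rms(T)+\rme(T)-\rmr(T)-1\bigr)\le2\mu(R).
\]
\item Otherwise, for infinitely many $n$ there are infinitely many indecomposable reflexive modules of multiplicity $n$.
\end{enumerate}
In particular, Theorem \ref{intro1} holds.
\end{thm}

\begin{proof}
(1): We use induction on $\mu(R)$. The formula follows from Theorem \ref{transform} and \eqref{epsm}. By Lemma \ref{milnor},
\[
\nu(R)\le\rmr(R)+1+2\bigl(\mu(R)-\rmr(R)\bigr)\le2\mu(R).
\]

(2): Let $T$ be a descendant with $\rmd(T)\ge2$. Theorem \ref{wide} applies to a factor of its maximal ideal, so $\Rf(T)$ contains a family by Lemma \ref{basic}. By Theorem \ref{transform}, so does $\Rf(R)$. The members of this family have infinitely many indecomposable summands, all of bounded multiplicity. We conclude by applying Proposition \ref{smalo} repeatedly.
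\end{proof}

We turn to trace ideals. Recall that a regular ideal $J$ is a trace ideal if and only if $R:J=J:J$; see \cite[Lemma 2.1]{KK}.

\begin{cor}\label{trace}
If $R$ is of finite reflexive type, then every regular trace ideal is integrally closed and contains the conductor. In particular, there are only finitely many regular trace ideals.
\end{cor}

\begin{proof}
Let $J$ be a regular trace ideal, choose $q\in J$ with $q\ol R=J\ol R$, and let $I=q\ol R\cap R$ be the integral closure of $J$. By Lemma \ref{basic}, $I$ is reflexive and $\Rf(I)\subseteq\Rf(R)$. So each factor $I_i$ of $I$ has $\eps(I_i)\le1$ by Theorem \ref{wide}.

Write $I:I=\prod S_i$. Since $I:I\subseteq R:J=J:J$, we have $J=\prod J_i$ with $qS_i\subseteq J_i\subseteq I_i$. Thus $J_i$ is $I_i$ or $qS_i$. In the latter case $q^{-1}I_i\subseteq R:J=J:J$, which again gives $I_i\subseteq J$. Therefore $J=I$. Similarly $q^{-1}(R:\ol R)\subseteq J:J$, so $R:\ol R\subseteq J$. Finally, $J$ is determined by $J\ol R$, and only finitely many ideals of $\ol R$ contain the conductor.
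\end{proof}

The standard ascent and descent arguments for finite Cohen--Macaulay type \cite[Chapter 10]{LW} extend the criterion to other rings.

\begin{cor}\label{perfect}
Let $R$ be an analytically unramified Noetherian local ring of dimension one with perfect residue field, and let $R'$ be the completion of the strict henselization of $\widehat R$. Then $R$ is of finite reflexive type if and only if the curve singularity $R'$ is.
\end{cor}

\begin{proof}
We use three facts from \cite[Chapter 2]{LW}. Over a local ring, the category $\operatorname{add}M$ of summands of sums of copies of $M$ has only finitely many indecomposables. The relation $N\in\operatorname{add}M$ can be tested after a flat local base change. Over the completion of an analytically unramified local ring of dimension one, every module of constant rank is extended.

Suppose that $R'$ is of finite reflexive type. Choose a reflexive $R$-module $M$ such that $\operatorname{add}(R'\otimes M)$ contains every module extended from a reflexive $R$-module. Then $\Rf(R)=\operatorname{add}M$, so $R$ is of finite reflexive type.

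For the converse, it suffices to show that each reflexive $R'$-module $N$ is a summand of a module extended from a reflexive $R$-module. After adding a torsion-free module over the normalization, we may assume that $N$ has constant rank. It is then extended from the strict henselization, hence from a reflexive module $N_1$ over a finite \'etale local $\widehat R$-algebra $R_1$. Since $\Hom_{\widehat R}(R_1,\widehat R)\cong R_1$, the module $N_1$ is reflexive over $\widehat R$. By separability it is a summand of $R_1\otimes_{\widehat R}N_1$. After adding a module over the normalization of $\widehat R$ once more, $N_1$ is extended from $R$.
\end{proof}

\section{Examples}\label{sec6}

\begin{ex}\label{ex1}
Let $R=k[[x,y]]/(f)$ be reduced and singular, with $x$ a reduction of $\m$. Then $\rmd(R)=\rme(R)-2$. If $\rme(R)=2$, then $\m:\m$ is the blow-up of $R$. If $\rme(R)=3$, the ring $B$ of Setup \ref{setup1} is the blow-up. Since $xB\subseteq\fb$ and $\ell(B/xB)=3\le m$, we have $\fb=xB$. Hence $C$ is the reduced total transform of the curve in the blown-up plane. For instance, the descendants of $E_8$ are
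\[
E_8\longrightarrow E_7\longrightarrow D_6\longrightarrow D_4+A_1,\qquad D_4\longrightarrow3A_1.
\]
Each of these eight rings contributes $2$ to the sum in Theorem \ref{main}. We recover the classical value $\nu(E_8)=16$, and we see that the bound $2\mu(R)$ is attained.
\end{ex}

\begin{ex}
Let $m\ge3$, and let $z\in k^m\subseteq k[[t]]^m$ have distinct coordinates. The ring
\[
R=k+kt+ktz+t^2k[[t]]^m
\]
has $m$ branches and defect one. It is not Arf, and for $m\ge4$ it is not Gorenstein. Its transforms are $m$ nodes, so $\nu(R)=2m+2$.
\end{ex}

\begin{ex}
The ring $k[[t^5,t^6,t^7]]$ has finitely many reflexive ideals by \cite[Section 7]{KK}. It has multiplicity $5$ and type $2$, hence defect two. So it is not of finite reflexive type.
\end{ex}

\begin{ex}\label{ex2}
Let $B=k[[y,z]]/(f)$ be reduced with $3\le\ell(B/yB)<\infty$, and put
\[
R=k+ky+kyz+y^2B.
\]
Then $\m\cong k+kz+yB$ and $\m:\m=k+yB$. Thus $\rmd(R)=1$, and the only transform is the plane curve $T=k[[y,z]]/(yf)$. By Theorem \ref{transform}, $\Rf(R)/[R\oplus\m\oplus\m^*]$ is the stable category of maximal Cohen--Macaulay $T$-modules.
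\begin{enumerate}[\rm(1)]
\item For $f=y-z^m$ we get $R=k+kt^m+kt^{m+1}+t^{2m}k[[t]]$, and $T$ is of type $A_{2m-1}$. Hence $\nu(R)=m+3$.

\item For $f=y^2-z^5$ we get $R=k[[t^5,t^7,t^{16},t^{18}]]$, whose semigroup consists of $0,5,7,10,12$ and all integers from $14$ on. It satisfies condition (4) of \cite[Theorem 1.2]{KK}. So $R$ has six nonzero trace ideals, and it has finitely many reflexive ideals by \cite[Section 6]{KK}. However, the transform of $T$ is defined by $yz(y^2-z^3)$ and has multiplicity four. Therefore $R$ is not of finite reflexive type, and the converse of Corollary \ref{trace} fails.

\item Let $k=\mathbb C$ and $f=(y-z^2)^2-z^5$, so that $z=t^2$ and $y=t^4+t^5$. Then $R$ is a domain, and $T$ is the unimodal singularity $T_{3,7}$, which has tame, infinite Cohen--Macaulay type by Drozd and Greuel \cite{DG}. Apart from $R$, $\m$, and $\m^*$, the indecomposable reflexive $R$-modules are thus classified by a tame problem. This has no counterpart for torsion-free modules, since by \cite{DG} a curve singularity of tame, infinite Cohen--Macaulay type has at least two branches.
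\end{enumerate}
\end{ex}

\end{document}
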